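\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\bar\Gamma}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Type $D$ cells come from the asymptotic ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
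\begin{abstract}
Stembridge characterized admissible $W$-graphs by four combinatorial rules and began the classification of admissible cells. In type $A$ these are the Kazhdan--Lusztig cells, by work of Chmutov and Nguyen. We treat type $D_n$ for all $n$, under one further local rule which every Kazhdan--Lusztig cell obeys: no cell of the restriction to $D_4$ has exactly two vertices. We prove that the admissible $D_n$-cells obeying this rule correspond bijectively to the transitive nonnegative integer modules over Lusztig's asymptotic ring, and we parametrize these modules using cup diagrams. It follows that a Kazhdan--Lusztig cell of type $D_n$ is determined by the local rules and its character, although the number of admissible cells grows faster than exponentially in $n$.
\end{abstract}
\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} described representations of the Hecke algebra of a Coxeter group $W$ by weighted directed graphs, called $W$-graphs. The strongly connected ones are called cells. Stembridge \cite{St1} called a $W$-graph admissible if it is bipartite, edge-symmetric, and has nonnegative integer weights, as the graphs of \cite{KL} do. He showed that admissible $W$-graphs are characterized by four combinatorial rules, and later that a finite $W$ has finitely many admissible cells \cite{St2}. Two questions drive this theory. What are the admissible cells? And do the rules pin down the Kazhdan--Lusztig cells, with no reference to Kazhdan--Lusztig polynomials?

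In type $A$, Chmutov \cite{Ch} determined the simple edges of an admissible cell, and Nguyen \cite{Ng} went on to prove that every admissible cell is Kazhdan--Lusztig. For the other infinite simply laced family, type $D$, we know only of results in small rank. Two things change there. A Kazhdan--Lusztig cell need not be connected by simple edges, and an admissible cell need not be Kazhdan--Lusztig.

Label the nodes of $D_n$ by $1,1',2,\dots,n-1$, with $1$ and $1'$ bonded to $2$. In a Kazhdan--Lusztig graph of type $D_4$, a simple edge between $\tau$-invariants $\{2\}$ and $\{1,1',3\}$ always lies in a larger cell, with $10$ or $14$ vertices. This fact underlies the $D_4$ operators of Garfinkle and Vogan \cite{GV,Ga,MP}. We take it as a fifth rule, the \emph{fork rule}.
\begin{itemize}
\item[(FR)] No cell of the restriction to $\{1,1',2,3\}$ has exactly two vertices.
\end{itemize}

Let $J$ be Lusztig's asymptotic ring, with basis $\{t_w\}$. A \emph{$\Z_{\geqslant0}$-module} is a finite-dimensional $J$-module with a basis in which each $t_w$ has a nonnegative integer matrix. It is \emph{transitive} if no proper nonempty subset of the basis spans a submodule. Lusztig's homomorphism turns such a module $N$ into a $W$-graph $N^\sharp$.

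\begin{thm}\label{thm:main}
Let $n\geqslant4$. The map $N\mapsto N^\sharp$ is a bijection from the isomorphism classes of transitive $\Z_{\geqslant0}$-modules over the asymptotic ring of $D_n$ to the isomorphism classes of admissible $D_n$-cells satisfying (FR).
\end{thm}

The modules are listed in Theorem \ref{thm:list}, which has the following consequences.

\begin{cor}\label{cor:main}
Let $n\geqslant4$.
\begin{enumerate}
\item An admissible $D_n$-cell satisfying (FR) is multiplicity free. Its constituents lie in one family and include the special representation.
\item If such a cell has the same character as a Kazhdan--Lusztig left cell, then it is isomorphic to that cell.
\item Let $p=\lfloor\sqrt n\rfloor$, and let $\mathrm{Cat}_p$ be the Catalan number. Some irreducible representation of $D_n$ is afforded by at least $2^{\mathrm{Cat}_p/2}$ nonisomorphic admissible cells.
\end{enumerate}
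\end{cor}

The rule (FR) is a genuine hypothesis. It fails for the cells obtained from type $A_{n-1}$ by doubling the node $1$, when the shape contains a $2\times2$ square. We do not know whether it fails for any other cell; Proposition \ref{prop:degenerate} gives a partial answer.

The proof of Theorem \ref{thm:main} has three parts.
\begin{enumerate}
\item If $J$ acts on a $W$-graph through leading coefficients, then the graph has a canonical filtration whose layers come from $J$. We prove this in all finite irreducible simply laced types, by counting degrees of vector bundles on $\mathbb P^1$.
\item By induction on $n$, the ring $J$ does act on every admissible $D_n$-graph satisfying (FR).
\item Each $t_w$ is a product of local moves, and integrality forces these moves to have nonnegative matrices.
\end{enumerate}

Several ideas are borrowed. Induction through cells of corank one follows \cite{Ch,Ng}, and linear $W$-graphs are due to Gyoja \cite{Gy}. The identification of cell modules with monodromy of the Knizhnik--Zamolodchikov connection is due to Ginzburg, Guay, Opdam and Rouquier \cite{GGOR}; we reprove the form we need. The use of the Perron--Frobenius theorem comes from \cite{KM,Lu4}, and our cup diagram moves resemble those of \cite{BS}. Nonnegative $J$-modules appear in \cite{Lu5,MMMTZ}. What is new in Theorem \ref{thm:main} is that positivity of the edge weights forces positivity of the whole ring $J$.

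Section \ref{sec:graphs} recalls the terminology and carries out the first part. Section \ref{sec:cups} describes the asymptotic ring of type $D$. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:list} lists the cells.

\section{$W$-graphs and the asymptotic ring}\label{sec:graphs}

In this section $(W,S)$ is a finite simply laced Coxeter system.

\subsection{Definitions}
An \emph{$S$-labeled graph} is a finite set $V$ with maps $m:V\times V\to\Z_{\geqslant0}$ and $\tau:V\to2^S$, such that $m(u,v)=0$ whenever $\tau(u)\subseteq\tau(v)$. It is \emph{admissible} if it is bipartite and $m(u,v)=m(v,u)$ whenever $\tau(u)$ and $\tau(v)$ are incomparable. We also write $V$ for the real vector space spanned by the vertices.

For $i\in S$, let $e_i$ be the projection onto the span of the vertices with $i\notin\tau$. Let $x_iu=\sum_{v:\,i\notin\tau(v)}m(u,v)v$ if $i\in\tau(u)$, and $x_iu=0$ otherwise. Put
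\[
\delta=q+q^{-1},\qquad E_i=e_i+\delta^{-1}x_i,\qquad T_i=\delta E_i-q^{-1}.
\]
The graph is a \emph{$W$-graph} if the $T_i$ satisfy the braid relations. They then give a representation of the Hecke algebra $H$. A \emph{linear $W$-graph} is any finite-dimensional vector space with commuting idempotents $e_i$ and operators $x_i=e_ix_i(1-e_i)$ for which the $T_i$ satisfy the braid relations.

Put $y_{ij}=(1-e_j)x_ie_j$. On an admissible $W$-graph, Stembridge's rules \cite{St1} show that $y_{ij}=0$ unless $i$ and $j$ are bonded. If they are bonded, then $y_{ij}$ and $y_{ji}$ are mutually inverse partial bijections of the vertex set, the \emph{Knuth moves}. Direct expansion gives
\begin{equation}\label{eq:comm}
\delta[E_i,E_j]\equiv y_{ij}-y_{ji}\pmod{q^{-1}}.
\end{equation}

\subsection{The asymptotic ring}
Let $\OO=\R[[q^{-1}]]$, with fraction field $\K$. Each irreducible $H_\K$-module has a basis in which all $T_i$ are symmetric, which we call \emph{orthonormal}. Let $\JJ$ be the $\OO$-algebra of elements of $H_\K$ whose matrices in these bases have entries in $\OO$. We take $J$ over $\R$, and use the following results of Lusztig; see \cite[Ch.~18]{Lu3} and \cite[Ch.~1--2]{GJ}.
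\begin{itemize}
\item[(J1)] The algebra $J$ is split semisimple, and its structure constants are nonnegative integers. We call the $t_w$ \emph{basic} and declare them orthonormal. The anti-automorphism $t_w^*=t_{w^{-1}}$ gives the adjoints of multiplication operators. We have $1=\sum t_\Gamma$, a sum of orthogonal basic idempotents indexed by the left cells. Each $J_{\Gamma'\Gamma}=t_{\Gamma'}Jt_\Gamma$ is spanned by basic elements.
\item[(J2)] There are sums $\hat e_i$ of some of the $t_\Gamma$, and a nonnegative integer combination $\hat m$ of basic elements, such that $\hat e_i$ and $\hat x_i=\hat e_i\hat m(1-\hat e_i)$ make every $J$-module $N$ a linear $W$-graph $N^\sharp$. The graph $(Jt_\Gamma)^\sharp$ is the Kazhdan--Lusztig left cell $\Gamma$.
\item[(J3)] The resulting map $H_\K\to J\otimes\K$ is an isomorphism. It carries $\JJ$ onto $J\otimes\OO$, and transposition in orthonormal bases reduces to $*$.
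\end{itemize}

A linear $W$-graph $V$ is \emph{balanced} if $\JJ$ preserves $V\otimes\OO$. Then $J=\JJ/q^{-1}\JJ$ acts on $V$, preserving every subspace stable under the $e_i$ and $x_i$. The elements $E_i$ and $\delta[E_i,E_j]$ lie in $\JJ$, so we may regard $e_i$ and $y_{ij}$ as elements of $J$. The algebras $\JJ$ and $J$ of a parabolic subgroup are contained in those of $W$.

\subsection{Stability}
Assume for the rest of this section that $W$ is irreducible, so that all reflections are conjugate. Fix $i\in S$ and extend scalars to $\C$. Write $C_\lambda=N_\lambda^\sharp$, where $N_\lambda$ runs over the simple $J$-modules. The \emph{slope} of $\lambda$ is $\sigma(\lambda)=\dim e_iC_\lambda/\dim C_\lambda$.

Let $L$ be a lattice, over a discrete valuation ring with uniformizer $\varpi$, in an $H$-module whose constituents all have slope $\sigma$. Let $L^i$ be its intersection with the image of $E_i$, and let bars denote reduction modulo $\varpi$. For a subspace $M\subseteq\bar L$ put $\df M=\sigma\dim M-\dim(M\cap\bar L^i)$. Given a lattice $L'\subseteq L$, let $M_k$ be the image of $\varpi^{-k}L'\cap L$ in $\bar L$. Filtering $L/L'$ and $L^i/L'^i$ by powers of $\varpi$ gives
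\begin{equation}\label{eq:index}
\Phi(L',L):=\len(L^i/L'^i)-\sigma\len(L/L')\ \geqslant\ \sum_{k\geqslant0}\df M_k.
\end{equation}
The number $\Phi$ is unchanged when $L'$ is moved by an automorphism of the ambient $H$-module. In particular it is defined for any two lattices.

\begin{prop}\label{prop:stable}
Let $C=\bigoplus C_\lambda\otimes Q_\lambda$, where all $\lambda$ have slope $\sigma$. Specialize $q$ to $q_0\in\C^\times$. Then every $H$-submodule $M\subseteq C$ has $\df M\geqslant0$. Equality holds only if $M=\bigoplus C_\lambda\otimes Q'_\lambda$ for some subspaces $Q'_\lambda\subseteq Q_\lambda$.
\end{prop}
\begin{proof}
\emph{Step 1: the statement for monodromy representations.}
Let $U$ be a unitary $W$-module whose constituents have slope $\sigma$. For each of the $N$ positive roots $\xi$, put $\pi_\xi=(1+s_\xi)/2$. Then $\sum\pi_\xi=N\sigma$ on $U$. Consider the flat equivariant system
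\[
d\phi=c\sum_{\xi>0}\pi_\xi\phi\,\frac{d\xi}{\xi}
\]
on the complexified hyperplane complement. Identify its space $\Sol_c$ of solutions on the fundamental chamber with $U$, by evaluation at a base point. The monodromy, multiplied by $q^{-1}$, makes $\Sol_c$ an $H$-module with $q=e^{\pi\mathrm ic/2}$, and $\Sol_0=U$ \cite{BMR,GGOR}. The matrices of the $T_w$ are entire functions of $c$ of exponential type.

Join a point in the interior of the wall $i$ to the base point by a segment, with parameter $\zeta\in[0,1]$. On it the system reads $\phi'=c(\pi_i/\zeta+A(\zeta))\phi$, with $A$ holomorphic. For $\operatorname{Re}c>-1$, the Frobenius method gives solutions $\zeta^cg(\zeta)$ with $g$ holomorphic and $g(0)\in\pi_iU$ arbitrary. They depend holomorphically on $c$ and form the subspace $\Sol_c^i$. The operator $T_i$ acts by $q$ on $\Sol_c^i$, and by $-q^{-1}$ on the quotient.

Let $\operatorname{Re}c>0$. Let $M\subseteq\Sol_c$ be a submodule of dimension $k$, and put $k_i=\dim(M\cap\Sol_c^i)$. The wedge product $\Omega$ of a basis of $M$ has monodromy $e^{2\pi\mathrm ick_i}$ around every hyperplane. Near the wall $i$ all solutions are bounded, so $\Omega=O(|\zeta^{ck_i}|)$ there. By equivariance, $\Omega/\prod_\xi\xi^{ck_i}$ extends to an entire function. It is homogeneous of degree $cN(\sigma k-k_i)=cN\df M$. Hence $\df M\geqslant0$. If equality holds, the function is constant, and $M$ consists of the solutions with values in a fixed $W$-submodule of $U$.

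\emph{Step 2: comparison with $C_\lambda$.}
Let $U$ be irreducible of type $\lambda$. It suffices to find $c$ over $q_0$, with $\operatorname{Re}c>0$, at which $(C_\lambda,e_iC_\lambda)\cong(\Sol_c,\Sol_c^i)$ for all $\lambda$. Let $\Xi:C_\lambda\to\Sol_c$ be an intertwiner meromorphic in $c$. Let $\gamma:\Sol_c^i\to\pi_iU$ send $\zeta^cg$ to $g(0)$. The function
\[
\Theta_\lambda(c)=\det\bigl(\gamma\,\Xi|_{e_iC_\lambda}\bigr)^{\dim C_\lambda}\big/\det(\Xi)^{\dim e_iC_\lambda}
\]
does not depend on the scaling of $\Xi$. Its order at a point is $\Phi(\Xi C_\lambda,\Sol)\dim C_\lambda$. By Step 1 and \eqref{eq:index}, it is holomorphic for $\operatorname{Re}c>0$, and where it does not vanish a multiple of $\Xi$ gives the required isomorphism. It is also holomorphic at the points with $\operatorname{Re}c=0$, where $H$ is semisimple.

We bound $\Theta_\lambda$ by bounding $\|\gamma\|$ and $\|\Xi\|\,\|\Xi^{-1}\|$. Transporting a solution from the base point to a fixed small circle around $\zeta=0$, and applying the maximum principle to $g$, gives $\|\gamma\|\leqslant Ke^{K|c|}$ for a constant $K$. If $c_\lambda(q)$ is the Schur element, then for every operator $B$ on $C_\lambda$,
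\[
\Xi B\,\Xi^{-1}=c_\lambda(q)^{-1}\sum_w\tr(BT_{w^{-1}},C_\lambda)\,T_w|_{\Sol_c}.
\]
So $\|\Xi\|\,\|\Xi^{-1}\|\leqslant Ke^{K|c|}/|c_\lambda(q)|$. The zeros of $c_\lambda(q)$ form a periodic set of real values of $c$. Applying the maximum principle near them, we see that $\Theta_\lambda$ has exponential type in the half-plane $\operatorname{Re}c\geqslant0$.

Let $c\neq0$ be imaginary, so that $q>0$. Transport inside the real chamber is unitary. Hence $\gamma$ is an isometry, and, as one sees near the wall, the two eigenspaces of each $T_j$ are orthogonal. So the standard form on $\Sol_c$ is invariant. By (J3), $C_\lambda$ has an invariant form with entries in $\R(\delta)$ and a positive definite limit as $\delta\to\infty$. By Schur's lemma, $\Xi$ is a multiple of an isometry between these forms. Thus $\Theta_\lambda$ is bounded on the imaginary axis.

By the Phragm\'en--Lindel\"of theorem, $e^{-Kc}\prod_\lambda\Theta_\lambda$ is bounded in the half-plane for large $K$. Its zeros satisfy the Blaschke condition, so they cannot include a whole progression $c_0+4\Z_{\geqslant0}$. This gives the required $c$.
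\end{proof}

\begin{thm}\label{thm:filt}
Let $V$ be a balanced linear $W$-graph. Let $V_{\geqslant\sigma}$ be the sum of its $J$-isotypic components of slope at least $\sigma$. Then $V_{\geqslant\sigma}$ is stable under all $e_j$ and $x_j$, and $V_{\geqslant\sigma}\otimes\K$ is the sum of the $H$-isotypic components of slope at least $\sigma$. On each successive quotient, $e_j$ and $x_j$ act as $\hat e_j$ and $\hat x_j$.
\end{thm}
\begin{proof}
Regard $V$ as a trivial bundle on the projective line with coordinate $q$. Let $\sigma_1>\dots>\sigma_r$ be the slopes which occur. Let $\mathcal N_a$ be the saturated subbundle given generically by the $H$-isotypic components of slope at least $\sigma_a$, and put $\mathcal G_a=\mathcal N_a/\mathcal N_{a-1}$. Let $\mathcal G_a^i$ be the saturated subbundle given generically by the image of $E_i$. The graded pieces of the trivial bundle $e_iV$ are subsheaves of full rank in the $\mathcal G_a^i$. So $\sum_a\deg\mathcal G_a^i\geqslant0$.

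Identify $\mathcal G_a$ generically, over $\C(\delta)$, with a direct sum $C$ of graphs $C_\lambda$. Summing over the points of the line,
\[
\deg\mathcal G_a^i-\sigma_a\deg\mathcal G_a=-\sum\Phi(\mathcal G_a,C).
\]
At $q=\infty$ both lattices are stable under $\JJ$. They are therefore isomorphic, and $\Phi=0$. The symmetry $q\mapsto q^{-1}$ gives the same at $q=0$. At every other point $\Phi\geqslant0$, by Proposition \ref{prop:stable} and \eqref{eq:index}.

If $\Phi=0$ at such a point, then the lattices are isomorphic. Indeed, embed one in the other with minimal colength. Then $M_0=\bigoplus C_\lambda\otimes Q'_\lambda$. If this were a proper subspace, its preimage would be a smaller lattice isomorphic to $C$, contradicting minimality.

Subbundles of a trivial bundle have nonpositive degree. We obtain
\[
0\leqslant\sum_a\deg\mathcal G_a^i\leqslant\sum_a\sigma_a\deg\mathcal G_a=\sum_{a<r}(\sigma_a-\sigma_{a+1})\deg\mathcal N_a\leqslant0 .
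\]
So each $\mathcal N_a$ has degree zero and is a constant subspace. Its fiber at $\infty$ is $V_{\geqslant\sigma_a}$. Being stable under $\delta e_j+x_j$, it is stable under $e_j$ and $x_j$. Moreover all the numbers $\Phi$ vanish, so the evaluation map $\bigoplus C_\lambda\otimes\Hom_H(C_\lambda,\mathcal G_a)\to\mathcal G_a$ is an isomorphism of bundles. Direct summands of the trivial bundle $\mathcal G_a$ are trivial. Hence $\mathcal G_a$ is isomorphic to $C$ by a constant map.
\end{proof}

\section{Bitableaux and cup diagrams}\label{sec:cups}

From now on $W$ has type $D_n$. This section describes $J$ in the seminormal basis.

\subsection{Seminormal forms}
An \emph{extended graph} is a $W$-graph with an involution $T_0$ of its vertices which preserves $m$ and interchanges $1$ and $1'$ in $\tau$. Any $W$-graph, together with its twisted copy, forms an extended graph. Adjoining $T_0$ to $\JJ$ and $J$ gives algebras $\JJ_n$ and $J_n$. The basic elements of $J_n$ are the $t_w$ and $t_wT_0$. The algebra $J_1$ has basis $1,T_0$. Let $R_n=J_n^\sharp$, an extended graph whose cells are Kazhdan--Lusztig cells.

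The extended Hecke algebra is that of type $B_n$ with $T_0^2=1$. We recall its seminormal form \cite{Ho}, \cite[Ch.~10]{GP}. The irreducible modules $C_\lambda$ are indexed by the bipartitions $\lambda=(\lambda^+,\lambda^-)$ of $n$. They have orthonormal bases $f_T$ indexed by standard bitableaux, and restriction to rank $n-1$ removes a corner. Put $X_1=T_0$ and $X_{k+1}=T_kX_kT_k$. Then $X_kf_T=z_kq^{2c_k}f_T$, where $c_k$ is the content of the box containing $k$, and $z_k=\pm1$ records its component. We regard $z_k$ as an element of $J_n$.

Let $T'$ be $T$ with $k$ and $k+1$ interchanged, and let $\rho$ be the eigenvalue of $X_k/X_{k+1}$ on $f_T$. Then
\[
E_kf_T=af_T+\sqrt{a(1-a)}\,f_{T'},\qquad a=\frac{q-q^{-1}\rho}{\delta(1-\rho)}.
\]
Letting $q\to\infty$, we find
\begin{equation}\label{eq:e}
e_kf_T=f_T,\quad\tfrac12(f_T+f_{T'}),\quad0\qquad\text{according as }c_k<c_{k+1},\quad c_k=c_{k+1},\quad c_k>c_{k+1}.
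\end{equation}

A \emph{family} is the set of all bipartitions with a given multiset of contents; we identify it with that multiset. The slope of $\lambda$ is $\frac12+\sum c_k/n(n-1)$, so it depends only on the family. For a family $F$, let $\bP_F\in\JJ_n$ be its central idempotent and $P_F\in J_n$ the reduction. The letter $\nu$ will denote a family of rank $n-1$.

The \emph{crossing} $\psi\in J_n$ is the reduction of $\delta\sum_{\nu\neq\nu'}\bP_{\nu'}E_{n-1}\bP_\nu$. Taking $k=n-1$ above gives $\psi^*=\psi$ and
\begin{equation}\label{eq:psi}
\psi f_T=\begin{cases}f_{T'}&\text{if }|c_{n-1}-c_n|\geqslant2,\\ \sqrt{1-z_{n-1}z_n}\;f_{T'}&\text{if }|c_{n-1}-c_n|=1,\\ 0&\text{if }c_{n-1}=c_n.\end{cases}
\end{equation}
The spectral idempotents of $X_k^2$ are polynomials in $X_k$ with coefficients in $\Z((q^{-1}))$. It follows that $z_k$, $P_F$ and $\psi$ have integer matrices on every balanced extended graph.

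\subsection{Cup diagrams}
Put $B^\pm=\{\lambda^\pm_r-r+1:r\geqslant1\}$. Adding a box of content $a$ moves an element of $B^+$ or $B^-$ from $a$ to $a+1$. Let $\omega_j\in\{0,1,2\}$ be the number of these two sets which contain $j$. The function $\omega$ determines the family, and conversely. Call $j$ a \emph{single} if $\omega_j=1$. There are an even number $2p$ of singles. A member of the family is specified by giving $p$ of them the sign $+$ and the others the sign $-$.

A \emph{cup diagram} $\alpha$ is a noncrossing perfect matching of the singles. Let $L(\alpha)$ be the set of $\lambda$ having opposite signs at the two ends of each cup. Lusztig's description of the left cell characters \cite{Lu1}, \cite[Ch.~22]{Lu3} reads as follows.
\begin{itemize}
\item[(L)] Each left cell $\Gamma$ has a family and a cup diagram $\alpha$, such that $t_\Gamma C_\lambda$ has dimension $1$ for $\lambda\in L(\alpha)$ and is zero otherwise. Every cup diagram occurs.
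\end{itemize}
In particular no left cell of $D_4$ has two elements. The cells of a restriction of $R_n$ are Kazhdan--Lusztig cells \cite{BV}, so $R_n$ satisfies (FR).

Gluing $\alpha$ to the mirror image of $\beta$ gives some number $p-d(\alpha,\beta)$ of circles, and $|L(\alpha)\cap L(\beta)|=2^{p-d(\alpha,\beta)}$. For left cells we write $d(\Gamma,\Gamma')$.

For a single $j$, let $\varepsilon_j$ be the central element of $J_nP_F$ which acts on $C_\lambda$ by the sign of $\lambda$ at $j$. Up to sign, it is the product of the $z_k$ with $c_k\in\{j-1,j\}$. The next lemma is essentially known \cite{Lu2,Lu4}.

\begin{lemma}\label{lem:basic}
Fix a family $F$. There is a member $\lambda_F$ with alternating signs, called special, for which the following hold. Change the signs of the $\varepsilon_j$ so that they act on $\lambda_F$ by $1$.
\begin{enumerate}
\item The basic elements of $J_{\Gamma\Gamma}$ form a group $G_\Gamma$, generated by the $\varepsilon_jt_\Gamma$.
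\item The basic elements of $J_{\Gamma'\Gamma}$ form one orbit under $G_\Gamma$, and one under $G_{\Gamma'}$. For such an element $t$, the product $t^*t$ is the sum of the elements of the stabilizer of $t$. This subgroup has order $2^{d(\Gamma,\Gamma')}$, and it is the common kernel of the $\lambda$ which occur in both cells.
\item There are unit vectors $f_\Gamma\in t_\Gamma C_{\lambda_F}$ such that $tf_\Gamma=2^{d(\Gamma,\Gamma')/2}f_{\Gamma'}$ for all basic $t\in J_{\Gamma'\Gamma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any product of the $\varepsilon_j$ is a self-adjoint involution with an integer matrix on $R_n$. So its product with $t_\Gamma$ is basic up to sign. By (L) these products span $J_{\Gamma\Gamma}$. Hence the basic elements form a group, whose trivial character is some $\lambda\in L(\alpha)$.

For basic $t,t'\in J_{\Gamma'\Gamma}$ we have $t^*t'=\sum_{g\in G_\Gamma}\langle t',tg\rangle g$, and each $tg$ is basic. Taking $t'=t$ shows that $t$ is nonzero on $\lambda$. Therefore $t^*t'\neq0$, and $t'\in tG_\Gamma$. Counting dimensions gives (2).

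For $g'\in G_{\Gamma'}$, the element $t^*g't$ is a nonzero nonnegative combination of basic elements. So $g'$ acts trivially on $\lambda$. As $J_{\Gamma'\Gamma}\neq0$ for all $\Gamma'$ in $F$, the same $\lambda$ serves for every cell. It lies in every $L(\alpha)$, so it is alternating. For (3), fix one $f_\Gamma$ and normalize its images.
\end{proof}

Call $F$ \emph{cuspidal} if $\omega$ is weakly decreasing. Then $n=p^2$, the singles are $1-p,\dots,p$, and $F$ is the family of a $p\times p$ square.

\subsection{Connecting the corners}
Let $n\geqslant3$. Say that two corners $x,y$ of $\lambda$, with contents $b\leqslant c$, are \emph{joined} if $b=c$ or if $\lambda-x-y$ has a corner with content in $[b,c]$.

\begin{lemma}\label{lem:corner}
The corners of $\lambda$ form a connected graph, unless one component of $\lambda$ is a single box and the other is a square with its corner removed. In that case $\lambda$ lies in a cuspidal family, and the connected components have contents $\{0\}$ and $\{-1,1\}$.
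\end{lemma}
\begin{proof}
Two corners of the same partition are always joined. So suppose that both partitions are nonempty and that no corner of one is joined to a corner of the other. Take corners $x,y$ in different partitions, with contents $b<c$. Since they are not joined,
\[
\text{the set $B^\pm$ of $y$ contains }[b,c-1],\qquad\text{and that of $x$ misses }[b+2,c+1].
\]
In particular, each partition has at most one corner above, and at most one below, any given corner of the other.

If both partitions are rectangles, then that of $y$ is a column and that of $x$ is a row. This gives $c\leqslant0\leqslant b$, which is absurd. So one partition, say $\lambda^+$, has exactly two corners $c'<c$, and $\lambda^-$ has one corner $b$, lying between them. Then $\lambda^-$ is both a row and a column, so $b=0$. Now $B^+$ contains $[0,c-1]$ and misses $[c'+2,1]$. Hence $c=1$, $c'=-1$, and $\lambda^+$ is a square without its corner. The remaining assertions are immediate.
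\end{proof}

Let $A\subseteq J_n$ be generated by $J_{n-1}$, $e_{n-1}$, and the two Knuth moves of the bond $(n-2,n-1)$. Let $Y$ be the difference of these two moves. Since $E_{n-2}$ commutes with the $\bP_\nu$, equation \eqref{eq:comm} gives
\begin{equation}\label{eq:Y}
P_{\nu'}YP_\nu=[e_{n-2},P_{\nu'}\psi P_\nu]\qquad(\nu\neq\nu').
\end{equation}

\begin{lemma}\label{lem:A}
As an $A$-module, $C_\lambda$ is the direct sum of the simple modules $\bigoplus_xC_{\lambda-x}$, where $x$ runs over a connected component of corners. The algebra $A$ contains every $P_F$, and it contains $J_nP_F$ when $F$ is not cuspidal.
\end{lemma}
\begin{proof}
By \eqref{eq:e}, \eqref{eq:psi} and \eqref{eq:Y}, one of $e_{n-1}$ and $Y$ has a nonzero block from $C_{\lambda-x}$ to $C_{\lambda-y}$ exactly when $x$ and $y$ are joined. Cutting by central idempotents of $J_{n-1}$ isolates this block. It is supported on $\lambda$ alone, since $\lambda-x$ and $\lambda-y$ determine $\lambda$. So $A$ contains the full matrix algebra of every component with at least two corners.

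Let $\mu$ be a bipartition of $n-1$. Subtracting these blocks from the central idempotent of $\mu$ leaves an idempotent supported on those $\lambda$ for which $\lambda/\mu$ is an isolated corner. As $n\geqslant3$, at most one of them has only one corner. If one of them is exceptional in the sense of Lemma \ref{lem:corner}, then the only other is the square, which lies in the same family. The lemma follows.
\end{proof}

\section{Main theorem}\label{sec:main}

The substance of Theorem \ref{thm:main} is the following statement.

\begin{thm}\label{thm:pos}
Let $V$ be an admissible extended graph of type $D_n$, satisfying (FR) if $n\geqslant4$. Then $V$ is balanced, and every basic element of $J_n$ acts on $V$ by a nonnegative integer matrix.
\end{thm}

This is clear for $n\leqslant2$. Indeed, $\JJ_2$ is generated by $T_0$ and the commuting idempotents $E_1,E_{1'}$. The basic elements of $J_2$ are products of $e_1$ or $1-e_1$, of $e_{1'}$ or $1-e_{1'}$, and possibly of $T_0$. The conclusion of Theorem \ref{thm:filt} is also evident for $D_2$.

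So let $n\geqslant3$, and assume Theorem \ref{thm:pos} in smaller ranks. Adding a component to $V$, we may suppose that it contains $R_n$. Call an element of $J_n$ \emph{positive} if it acts on $V$ by a nonnegative integer matrix. A positive element is a nonnegative integer combination of basic elements. The basic elements of $J_{n-1}$ are positive. In particular its idempotents $t_{\bG}$ and $P_\nu$ are diagonal, and its signs $\bar\varepsilon_j$ permute vertices.

\subsection{The action of $J_n$}

\begin{lemma}\label{lem:bal}
The graph $V$ is balanced. If $\nu'$ has smaller slope than $\nu$, then $P_{\nu'}\psi P_\nu$ is positive.
\end{lemma}
\begin{proof}
The diagonal matrices $P_\nu$ commute with $e_{n-1}$. So for $\nu\neq\nu'$, the operator $\delta\bP_{\nu'}E_{n-1}\bP_\nu$ preserves $V\otimes\OO$. We claim that these operators, $E_{n-1}$, and $\JJ_{n-1}$ generate $\JJ_n$.

By \eqref{eq:e} and \eqref{eq:psi}, for any two corners $x\neq y$ of $\lambda$, one of these generators has a block from $C_{\lambda-x}$ to $C_{\lambda-y}$ with nonzero reduction. As in Lemma \ref{lem:A}, we get the whole $\lambda$-component of $\JJ_n$ when $\lambda$ has at least two corners. The remaining components are obtained by subtraction, since a bipartition of $n-1$ lies in at most one $\lambda$ with only one corner. This proves the claim.

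Apply Theorem \ref{thm:filt} in rank $n-1$. The image of $\bP_\nu$ lies in $V_{\geqslant\sigma(\nu)}\otimes\K$. This space is spanned by vertices, so $e_{n-1}$ preserves it, and $\bP_{\nu'}$ kills it. Hence $\delta\bP_{\nu'}E_{n-1}\bP_\nu=\bP_{\nu'}x_{n-1}\bP_\nu$. Its reduction $P_{\nu'}x_{n-1}P_\nu$ is a nonnegative integer matrix.
\end{proof}

In other words, a crossing which changes the last two contents from $(b,a)$ to $(a,b)$, with $a<b$, is positive.

\subsection{Last letters}
Each left cell $\Gamma$ of a family $F$ satisfies $t_\Gamma=t_{\bG}t_\Gamma$ for a unique left cell $\bG$ of rank $n-1$. The family $\nu$ of $\bG$ is obtained by deleting one content $a$ from $F$. We call $a$ the \emph{last letter} of $\Gamma$. Iterating defines the earlier letters.

Let $\alpha$ and $\bar\alpha$ be the diagrams of $\Gamma$ and $\bG$. Computing $\dim t_{\bG}C_\lambda$ from the branching rule and (L) gives three cases, according to the values of $(\omega_a,\omega_{a+1})$ for $F$.
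\begin{itemize}
\item \emph{Shift}: $(0,1)$ or $(1,2)$. One single has moved by one step, and $\alpha$ is the same matching as $\bar\alpha$.
\item \emph{Cup}: $(1,1)$. The diagram $\alpha$ is $\bar\alpha$ with the cup $(a,a+1)$ added.
\item \emph{Cap}: $(0,2)$. The singles $a$ and $a+1$ of $\nu$ disappear. If $\bar\alpha$ does not match them with each other, then $\alpha$ joins their partners; this is a \emph{zigzag}. Otherwise $\alpha$ is $\bar\alpha$ without the cup $(a,a+1)$; this is a \emph{circle}.
\end{itemize}
We have $t_{\bG}P_F=t_\Gamma$, except for a circle, where $t_{\bG}P_F=t_{\Gamma^+}+t_{\Gamma^-}$ for two left cells with the same diagram. Every diagram $\alpha$ occurs with any given shift as last letter, and with any given cap as a circle. It occurs with the cup $a$ when it contains $(a,a+1)$.

In the circle case, $t_{\bG}C_{\lambda_F}$ is a plane with basis $f_{\Gamma^\pm}$. It is also the sum of two lines, one for each corner of content $a$. The element $\bar\varepsilon_a$ acts on these lines with opposite signs, and it agrees with $\pm z_n$. In the basis $f_{\Gamma^\pm}$ it is a nonnegative orthogonal matrix of trace zero. Hence
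\begin{equation}\label{eq:swap}
\bar\varepsilon_at_{\Gamma^+}=t_{\Gamma^-}\bar\varepsilon_a,\qquad t_{\Gamma^\pm}\,z_n\,t_{\Gamma^\pm}=0 .
\end{equation}
All of this holds in the smaller ranks as well.

The positive generators of $A$ are the basic elements of $J_{n-1}$, the idempotent $e_{n-1}$, and the Knuth moves. Reachability of one vertex from another by these generators is a symmetric relation. For a basic $t$ this holds because $t^*t$ and $tt^*$ are sums of permutations. Call the equivalence classes \emph{$A$-classes}. Each spans an $A$-submodule, on which the sum of the generators is an irreducible nonnegative matrix. We refer to its right and left Perron--Frobenius eigenvectors as those of the class.

\begin{lemma}\label{lem:diag}
All $P_F$ and $t_\Gamma$ are diagonal on $V$.
\end{lemma}
\begin{proof}
Let $K$ be an $A$-class with right eigenvector $r$. The $P_F$ are central in $A$ and the eigenvalue is simple, so $P_Fr=r$ for one family $F$. Since $r$ is strictly positive, every diagonal idempotent of $A$ which is nonzero on $K$ is nonzero on some member of $F$.

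We apply this to the idempotents which specify $\nu$, the content $c=c_{n-1}$, and the sign of $c_n-c$. The first two are diagonal by induction. By \eqref{eq:e}, the third is read off from the diagonal matrix $e_{n-1}+\bar\varepsilon_ce_{n-1}\bar\varepsilon_c$, whose eigenvalue is $2$, $1$ or $0$. Here $\bar\varepsilon_c=1$ if $c$ is not a single of $\nu$.

Let $M\subseteq C_\lambda$ be a simple $A$-module occurring in $K$. We show that $\lambda\in F$. If the corners in $M$ have two different contents, then two different families of rank $n-1$ are contained in the multiset $F$. Their union is the family of $\lambda$, so it equals $F$.

Otherwise the corners in $M$ all have the same content $b$. Then $\lambda$ has family $\nu+b$, and $F=\nu+a$ for some $a$. For each corner content $c$ of a summand $\lambda-x$ of $M$, the numbers $a-c$ and $b-c$ have the same sign. By Lemma \ref{lem:corner}, one of three things happens.
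\begin{itemize}
\item We can take $c=b$. Then $a=b$.
\item We can take both $c=b-1$ and $c=b+1$. Again $a=b$.
\item The bipartition $\lambda$ is a single row or column. For a row, the contents which can be added to $\nu$ are $-1$, $0$ and $n-1$. Since $a>n-2\geqslant1$, we get $a=n-1=b$. A column is similar.
\end{itemize}
So $P_F$ is the identity on $K$, and all the $P_F$ are diagonal.

This settles $t_\Gamma$ unless the last letter $a$ is a circle. In that case choose $\bG_1$ with the same diagram as $\bG$ and with the cup $a$ as last letter. A basic element of $J_{\bG_1\bG}$ and its inverse are both positive, so they match up vertices. By \eqref{eq:e}, $e_{n-1}$ splits $t_{\bG_1}P_F$ into two nonzero diagonal idempotents. Transporting them splits $t_{\bG}P_F$ in the same way. Since $V\supseteq R_n$, the two pieces are $t_{\Gamma^\pm}$.
\end{proof}

Write $V_\Gamma$ for the set of vertices fixed by $t_\Gamma$.

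\subsection{Positivity}
Fix a family $F$. Write $\Gamma\Rightarrow\Gamma'$ if some basic element of $J_{\Gamma'\Gamma}$ is positive. Call $\Gamma$ \emph{good} if all elements of $G_\Gamma$ are positive. By Lemma \ref{lem:basic}(2), it suffices to prove that all left cells are good and that $\Gamma\Rightarrow\Gamma'$ for all pairs.

By Lemma \ref{lem:basic}(3), a positive element of $J_{\Gamma'\Gamma}$ which multiplies the length of $f_\Gamma$ by $2^{d(\Gamma,\Gamma')/2}$ is basic. Consequently,
\begin{equation}\label{eq:trans}
\Gamma\Rightarrow\Gamma''\Rightarrow\Gamma'\ \text{ and }\ d(\Gamma,\Gamma'')+d(\Gamma'',\Gamma')=d(\Gamma,\Gamma')\quad\text{imply}\quad\Gamma\Rightarrow\Gamma'.
\end{equation}
Write $\Gamma\approx\Gamma'$ if the two cells have the same diagram and $\Gamma\Rightarrow\Gamma'\Rightarrow\Gamma$. This is an equivalence relation. A positive basic element between such cells has a power of the composite, followed by the reverse element, as its inverse, so it is a bijection $V_\Gamma\to V_{\Gamma'}$. Hence $\approx$ preserves goodness.

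The first step deals with cells which have the same last letter.

\begin{lemma}\label{lem:same}
If $\Gamma$ and $\Gamma'$ have the same last letter $a$, then $\Gamma\Rightarrow\Gamma'$. The element $\varepsilon_jt_\Gamma$ is positive, except possibly when $a$ is a cup and $j\in\{a,a+1\}$.
\end{lemma}
\begin{proof}
In the second statement, $\varepsilon_jt_\Gamma$ equals $\pm\bar\varepsilon_{j'}t_\Gamma$ for the corresponding single $j'$ of $\nu$. The sign is $+$, because both elements are nonnegative on $R_n$.

For the first statement, let $\bar t\in J_{\bG'\bG}$ be basic. If $a$ is a shift or a cup, then $d(\Gamma,\Gamma')=d(\bG,\bG')$. So $\bar tP_F$ has the right length, and it is basic.

Suppose that $a$ is a circle for both cells, and put $d=d(\Gamma,\Gamma')=d(\bG,\bG')$. The map $\bar t$ between the planes $t_{\bG}C_{\lambda_F}$ and $t_{\bG'}C_{\lambda_F}$ is $2^{d/2}$ times an orthogonal matrix. In the bases $f_{\Gamma^\pm}$ and $f_{\Gamma'^\pm}$, its entries are nonnegative integer multiples of $2^{d/2}$. So it is $2^{d/2}$ times a permutation matrix. Together with \eqref{eq:swap}, this links all four pairs.

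Finally, let $a$ be a zigzag for $\Gamma$ and a circle for $\Gamma'$, and let the two diagrams be equal. Then $d(\bG,\bG')=1$. So $\bar tf_\Gamma$ has length $\sqrt2$ and nonnegative integer coordinates, and it equals $f_{\Gamma'^+}+f_{\Gamma'^-}$. Using $\bar t$ and $\bar t^*$ we get $\Gamma\approx\Gamma'$. The remaining cases follow from \eqref{eq:trans}.
\end{proof}

The next step changes the last letter by a crossing. Lemma \ref{lem:bal} controls only one direction, and integrality supplies the other.

\begin{lemma}\label{lem:noncusp}
If $F$ is not cuspidal, then all its basic elements are positive.
\end{lemma}
\begin{proof}
Choose $j$ with $\omega_j<\omega_{j+1}$. Then $j$ is a shift or a cap. By Lemma \ref{lem:same}, the cells with last letter $j$ are good and are linked to each other. So it suffices to show that a cell $\Gamma$ with last letter $a\neq j$ is equivalent under $\approx$ to one of them.

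If $|a-j|\geqslant2$, then $j$ is a shift or a cap for $\nu=F-a$. If $|a-j|=1$, then $j$ is a cap for $\nu$. By Lemma \ref{lem:same} we may assume that the last two letters of $\Gamma$ are $(j,a)$, and that $j$ is a circle if it is a cap. By \eqref{eq:psi}, and by \eqref{eq:swap} in rank $n-1$, we have $t_\Gamma\psi^2t_\Gamma=t_\Gamma$.

Thus $\psi t_\Gamma$ is an integer combination of basic elements and has norm $1$. It equals $\pm t$ for a basic $t\in J_{\Gamma'\Gamma}$ with $t^*t=t_\Gamma$. The cell $\Gamma'$ has the same diagram as $\Gamma$, and its last letter is $j$. The matrices of $t$ and $t^*$ are mutually inverse and integral. By Lemma \ref{lem:bal}, one of them is nonnegative.

Let $K$ be an $A$-class in $P_FV$ which meets $V_\Gamma$. By Lemma \ref{lem:A} it spans a $J_n$-submodule. Its right eigenvector $r$ lies in a simple submodule of multiplicity one. The group $G_{\Gamma'}$ permutes $V_{\Gamma'}\cap K$ and has the positive vector $t_{\Gamma'}r$ as an eigenvector, so it fixes this vector. Hence the simple submodule is special. The fixed space is then a line, and $t_{\Gamma'}r$ is a multiple of the sum $\mathbf1$ of the vertices in $V_{\Gamma'}\cap K$. It follows that $t^*\mathbf1$ is an integer vector proportional to $t_\Gamma r$.

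Suppose that $t$ is nonnegative. Then $t(t^*\mathbf1)=\mathbf1$, and $t^*\mathbf1$ has positive integer entries. So each row of $t$ has a single nonzero entry, equal to $1$. Being invertible, $t$ is a bijection of vertices. If instead $t^*$ is nonnegative, the same argument applies with the left eigenvector. Hence $\Gamma\approx\Gamma'$.
\end{proof}

The fork rule enters only in the last step.

\begin{lemma}\label{lem:cusp}
If $F$ is cuspidal, then all its basic elements are positive.
\end{lemma}
\begin{proof}
Here every last letter is a cup. Call a cup $(a,a+1)$ \emph{small}, and refer to it by $a$. Every diagram has at least two small cups, except for the \emph{rainbow}, whose cups are $(0,1),(-1,2),\dots$.

\emph{Step 1: diagrams with two small cups.}
Let $\alpha$ have small cups $a<b$. Once $a$ and $b$ are deleted, $a+1$ is a shift or a cap. So there is a cell $\Gamma$ with diagram $\alpha$ and last letters $(a+1,b,a)$. As in Lemma \ref{lem:noncusp}, $t=\psi t_\Gamma$ is an invertible basic element of some $J_{\Gamma'\Gamma}$. It is positive by Lemma \ref{lem:bal}, and $\Gamma'$ has last letters $(a+1,a,b)$.

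The element $e_{n-2}$ acts by $1$ on $V_\Gamma$ and by $0$ on $V_{\Gamma'}$. By \eqref{eq:Y}, $t^*$ is a block of a Knuth move, so it is positive too. Thus $\Gamma\approx\Gamma'$. By Lemma \ref{lem:same}, each $\varepsilon_j$ is positive on at least one of $\Gamma$ and $\Gamma'$, so both cells are good. Varying $a$ and $b$, we see that all cells with diagram $\alpha$ are good and equivalent. All cells with the rainbow diagram are also equivalent, by Lemma \ref{lem:same}.

\emph{Step 2: linking the diagrams.}
Let $\Gamma,\Gamma'$ have diagrams $\alpha\neq\alpha'$. They are not both the rainbow, so we can choose small cups $a$ of $\alpha$ and $b$ of $\alpha'$ with $b\neq a-1$. If $\alpha'$ contains the cup $a$, then $\Gamma\Rightarrow\Gamma'$ by Step 1 and Lemma \ref{lem:same}.

Otherwise let $\alpha''$ be obtained from $\alpha'$ by joining $a$ to $a+1$ and joining their former partners. Then $d(\alpha'',\alpha')=1$ and $d(\alpha,\alpha'')=d(\alpha,\alpha')-1$. The diagrams $\alpha$ and $\alpha''$ share the cup $a$. By \eqref{eq:trans}, it remains to link $\alpha''$ to $\alpha'$.

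If $|a-b|\geqslant2$, these two diagrams share the cup $b$. If $b=a+1$, take a cell with diagram $\alpha''$ and last letters $(b,a)$; here $b$ is a shift. The crossing carries it to a cell with last letters $(a,b)$ and diagram $\alpha'$. This crossing is positive, and by \eqref{eq:psi} it multiplies lengths in $C_{\lambda_F}$ by $\sqrt2$. So it is basic. Hence $\Gamma\Rightarrow\Gamma'$ for all pairs.

\emph{Step 3: the rainbow.}
Let $\Gamma$ have the rainbow diagram. By Lemma \ref{lem:same}, we need only show that $g=\varepsilon_{-1}\varepsilon_0t_\Gamma$ is positive. Let $\Gamma'$ have the diagram in which the two innermost cups are replaced by $(-1,0)$ and $(1,2)$. It is good, so all basic elements between $\Gamma$ and $\Gamma'$ are positive. By Lemma \ref{lem:basic}(2), $\Pi=t_\Gamma+g$ is positive, and $\Pi^2=2\Pi$.

We claim that $\Pi$ has no zero row or column on $V_\Gamma$. Suppose first that $p\geqslant3$. Let $\Gamma''$ have last letter $0$, and let its diagram be the rainbow with the two outermost cups replaced by two small cups. It is good, so the sum of the vertices of $V_{\Gamma''}$ is fixed by all $\varepsilon_j$. Apply a basic element $\bar t\in J_{\bG\bG''}$ to this sum. Since $\bar t\,\bar t^*$ is a sum of permutations, the result is strictly positive on $V_\Gamma$, and it is fixed by $g$. So $\Pi$ has no zero row. Columns are treated in the same way.

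Now let $p=2$, so that $n=4$, and suppose that $\Pi u=0$ for a vertex $u\in V_\Gamma$. Then $u$ lies in the isotypic component of the two-dimensional representation of $D_4$. Under the asymptotic ring of $D_4$ it generates a plane, spanned by $u$ and its image $u'$ under a Knuth move. By Theorem \ref{thm:filt} and Lemma \ref{lem:diag}, every edge leaving $\{u,u'\}$ increases the slope, and no edge decreases it. So $\{u,u'\}$ is a cell, contrary to (FR). A zero row is excluded by transposing this argument.

A nonnegative idempotent matrix with no zero row or column is a direct sum of strictly positive blocks of rank one \cite{Fl}. So $\Pi$ is a direct sum of strictly positive integer matrices of rank one and trace $2$. The only such matrices are $(2)$ and $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Hence $g=\Pi-t_\Gamma$ is a permutation matrix.
\end{proof}

Lemmas \ref{lem:bal}, \ref{lem:noncusp} and \ref{lem:cusp} complete the induction and prove Theorem \ref{thm:pos}.

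\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be an admissible cell satisfying (FR). Apply Theorem \ref{thm:pos} to the union of $V$ and its twisted copy. This shows that $V$ is balanced and is a $\Z_{\geqslant0}$-module $N$. The subspaces $V_{\geqslant\sigma}$ are spanned by vertices. As $V$ is strongly connected, only one slope occurs. So $V=N^\sharp$ by Theorem \ref{thm:filt}, and $N$ is transitive. The graph determines $N$, because it determines the action of $\JJ$.

Conversely, let $N$ be a transitive $\Z_{\geqslant0}$-module. The $t_\Gamma$ are diagonal, so $N^\sharp$ is a $W$-graph with nonnegative integer weights, read off from $\hat m$. It is strongly connected, since the $\hat e_i$ and $\hat x_i$ generate $J$. For a bond, the nonnegative integer matrices $y_{ij}$ and $y_{ji}$ are mutually inverse on their supports. They are therefore transposes of each other. For other pairs they vanish. This gives edge symmetry.

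Next we check that $N^\sharp$ is bipartite. On $R_n$, conjugation by $(-1)^{\ell(w)}$ sends $T_i(q)$ to $-T_i(-q)$. It therefore sends $X_k(q)$ to $X_k(-q)$, and fixes $z_k$. So the $\varepsilon_j$ preserve the parity of length, and all basic elements of a given $J_{\Gamma'\Gamma}$ have the same parity. Fix $\Gamma_0$ in the family of $N$, and color $\Gamma$ by the parity of $J_{\Gamma\Gamma_0}$. If $t_{\Gamma'}\hat x_it_\Gamma\neq0$, then it is nonzero on the bipartite graph $(Jt_{\Gamma_0})^\sharp$. Hence $\Gamma$ and $\Gamma'$ have different colors.

Finally, apply Theorem \ref{thm:pos} to the restriction of $R_n$ to $D_4$. It shows that the basic elements for $D_4$ are nonnegative combinations of those for $D_n$. So each $D_4$-cell of $N^\sharp$ is a $\Z_{\geqslant0}$-module. The sum of its vertices in any $V_\Gamma$ is fixed by all basic elements of $J_{\Gamma\Gamma}$, so the cell contains a special representation. A two-vertex cell affords the two-dimensional irreducible representation, which is not special. Thus (FR) holds.
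\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm:pos} never uses that $V$ is bipartite. For cells satisfying (FR), this follows from the other axioms.
\end{rmk}

\section{The list of cells}\label{sec:list}

We now return to the ring $J$ of $D_n$, without $T_0$. A transitive module belongs to a single two-sided cell. If $p=0$, the basic elements of that two-sided cell are matrix units, and there is exactly one transitive module. So fix a family with $p\geqslant1$.

The irreducible $J$-modules in this family are sign sequences up to a global sign. Divide them by the special sequence. This identifies each $L(\alpha)$, modulo the global sign, with a subgroup $L_\alpha$ of order $2^{p-1}$ in $\{\pm1\}^{2p}/\pm1$. Lemma \ref{lem:basic} remains valid, with $G_\Gamma$ generated by the even products of the $\varepsilon_j$. We identify $G_\Gamma$ with the character group of $L_\alpha$.

For each diagram $\alpha$, fix a left cell $\Gamma_\alpha$. For $\lambda\in L_\alpha$ fix a real unit vector $f_{\lambda,\alpha}\in t_{\Gamma_\alpha}C_\lambda$, taking $f_{\Gamma_\alpha}$ when $\lambda=1$. A basic element $t$ from $\Gamma_\alpha$ to $\Gamma_\beta$ satisfies
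\[
tf_{\lambda,\alpha}=2^{d(\alpha,\beta)/2}\,\theta_{\alpha\beta}(\lambda)f_{\lambda,\beta}\qquad(\lambda\in L_\alpha\cap L_\beta),
\]
with $\theta_{\alpha\beta}(\lambda)=\pm1$. Changing $t$ multiplies $\theta_{\alpha\beta}$ by a character.

\begin{defn}
A \emph{cell datum} is a triple $(\Sigma,\eta,h)$ of the following kind.
\begin{enumerate}
\item $\Sigma\subseteq\bigcup L_\alpha$ is a set such that each $\Sigma_\alpha=\Sigma\cap L_\alpha$ is a subgroup. Put $\Sigma_{\alpha\beta}=\Sigma_\alpha\cap\Sigma_\beta$ and
\[
D(\alpha,\beta)=d(\alpha,\beta)-\log_2\frac{|\Sigma_\alpha|\,|\Sigma_\beta|}{|\Sigma_{\alpha\beta}|^2}.
\]
\item $\eta$ is a collection of functions $\eta_\alpha:\Sigma_\alpha\to\{\pm1\}$ with $\eta_\alpha(1)=1$, such that each $\theta_{\alpha\beta}\eta_\alpha\eta_\beta$ is a character of $\Sigma_{\alpha\beta}$.
\item $h$ is an integer-valued function on diagrams such that, for all $\alpha$ and $\beta$, we have $|h_\alpha-h_\beta|\leqslant D(\alpha,\beta)$ and $h_\alpha-h_\beta\equiv D(\alpha,\beta)\pmod2$.
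\end{enumerate}
Two data are \emph{equivalent} if they are related by the following operations: adding a constant to $h$, multiplying one $\eta_\alpha$ by a character, and multiplying all the $\eta_\alpha$ by one sign function on $\Sigma$.
\end{defn}

\begin{thm}\label{thm:list}
The transitive $\Z_{\geqslant0}$-modules in the given family, and hence the admissible cells satisfying (FR) in that family, correspond bijectively to equivalence classes of cell data. The module attached to $(\Sigma,\eta,h)$ is $\bigoplus_{\lambda\in\Sigma}C_\lambda$. Its vertices in $V_{\Gamma_\alpha}$ are the $G_{\Gamma_\alpha}$-translates of
\[
u_\alpha=2^{h_\alpha/2}\,|\Sigma_\alpha|^{-1/2}\sum_{\lambda\in\Sigma_\alpha}\eta_\alpha(\lambda)f_{\lambda,\alpha}.
\]
The other vertices are their images under invertible basic elements.
\end{thm}
\begin{proof}
Invertible basic elements identify the sets $V_\Gamma$ for cells with the same diagram. So we need only consider the cells $\Gamma_\alpha$.

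In a transitive module, $G_{\Gamma_\alpha}$ acts transitively on $V_{\Gamma_\alpha}$. Hence the module is multiplicity free, and its set $\Sigma$ of constituents satisfies (1). Write a vertex of $V_{\Gamma_\alpha}$ as $u_\alpha=\sum_{\lambda\in\Sigma_\alpha}k_\alpha(\lambda)f_{\lambda,\alpha}$. All the coefficients are nonzero.

Let $t$ be basic from $\Gamma_\alpha$ to $\Gamma_\beta$, with stabilizers $Z\subseteq G_{\Gamma_\alpha}$ and $Z'\subseteq G_{\Gamma_\beta}$. Let $v$ occur in $tu_\alpha$. Then $t^*v$ is nonzero and is supported on $Zu_\alpha$. So $tt^*v$ is a positive multiple of $tu_\alpha$, and it is supported on $Z'v$. Thus $tu_\alpha$ is a positive integer $a_{\alpha\beta}$ times the sum of one $Z'$-orbit. This orbit has $|\Sigma_\beta|/|\Sigma_{\alpha\beta}|$ elements. Comparing coefficients, we find a character $\chi$ with
\begin{equation}\label{eq:coef}
2^{d(\alpha,\beta)/2}\,\theta_{\alpha\beta}\,k_\alpha=a_{\alpha\beta}\frac{|\Sigma_\beta|}{|\Sigma_{\alpha\beta}|}\,\chi\,k_\beta\qquad\text{on }\Sigma_{\alpha\beta}.
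\end{equation}

In particular $|k_\alpha(\lambda)/k_\alpha(1)|$ does not depend on $\alpha$, and all $k_\alpha(1)$ have the same sign. After rescaling each $C_\lambda$, the vertex $u_\alpha$ has the stated form with $h_\alpha$ real. Now \eqref{eq:coef} is equivalent to (2) together with
\[
a_{\alpha\beta}=2^{(D(\alpha,\beta)+h_\alpha-h_\beta)/2}.
\]
Since $a_{\alpha\beta}a_{\beta\alpha}=2^{D(\alpha,\beta)}$, both factors are integers exactly when (3) holds, up to adding a constant to $h$.

Conversely, the same computation shows that every cell datum defines a transitive $\Z_{\geqslant0}$-module. The only choices made were the vertices $u_\alpha$ and the scaling of the $C_\lambda$, and these account for the equivalence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is contained in Theorem \ref{thm:list}.

For (2), let $\Sigma=L_\alpha$. Then $\Sigma_\beta=\Sigma_{\alpha\beta}=L_\alpha\cap L_\beta$, so $D(\alpha,\beta)=0$ for all $\beta$. Hence $h$ is constant. We may normalize $\eta_\alpha$ to be $1$, and then each $\eta_\beta$ is determined up to a character. So there is at most one class of data with this $\Sigma$, and the Kazhdan--Lusztig cell provides one.

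For (3), lengthen the first row of a $p\times p$ square to obtain a family of rank $n$ with $2p$ singles. Take $\Sigma=\{1\}$, so that $D=d$. A diagram is a bijection from the odd-numbered singles to the even-numbered ones. The number $d(\alpha,\beta)$ is even exactly when the two bijections have the same sign. This divides the $\mathrm{Cat}_p$ diagrams into two nonempty classes. Put $h=0$ on the smaller class, and choose $h=\pm1$ arbitrarily on the larger. The resulting data are pairwise inequivalent.
\end{proof}

\begin{ex}
The cuspidal family of $D_4$ has two diagrams $\alpha,\beta$, with $d(\alpha,\beta)=1$. The sets $\Sigma=L_\alpha$ and $\Sigma=L_\beta$ give the Kazhdan--Lusztig cells with $10$ and $14$ vertices. The set $\Sigma=\{1\}$ gives two cells with $8$ vertices, one for each sign of $h_\alpha-h_\beta$. The set $L_\alpha\cup L_\beta$ has $D=-1$ and gives no cell.
\end{ex}

We close with what we can prove about the cells that violate (FR).

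\begin{prop}\label{prop:degenerate}
Let $V$ be an admissible $D_n$-cell violating (FR). Suppose that its restriction to $D_4$ has no irreducible constituent of dimension $6$ or $8$. Then $V$ is obtained from a Kazhdan--Lusztig cell of type $A_{n-1}$ by doubling the node $1$.
\end{prop}
\begin{proof}
Put $q=1$ and $b_i=2e_i+x_i$. The positive right eigenvector $r$ of $\sum b_i$ lies in an irreducible submodule $\lambda$. The positive left eigenvector factors through a quotient isomorphic to $\lambda$.

The two-vertex cell has one vertex with $1,1'\in\tau$ and one with $1,1'\notin\tau$. Pairing them with the two eigenvectors shows that $\lambda$ contains both the sign and the trivial character of $D_2$. So $\lambda$ has a column and a row of length at least two. If both components of $\lambda$ were nonempty, it would contain $((2,1),(1))$ or $((2),(1,1))$, up to order. These have dimensions $8$ and $6$. Hence one component is empty, and $b_1r=b_{1'}r$.

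The coordinate of $b_ir$ at $u$ is positive if $i\notin\tau(u)$, and is zero otherwise. So $1\in\tau(u)$ if and only if $1'\in\tau(u)$. Thus $V$ is an admissible $A_{n-1}$-cell with the node $1$ doubled, and \cite{Ng} applies.
\end{proof}

\begin{rmk}
The cells left undecided are those whose restriction to $D_4$ has both a two-vertex cell and a constituent of dimension $6$ or $8$. We know of no such cell. Without (FR), the idempotents $P_\nu$ need not be diagonal on a graph which is not strongly connected, and the proof of Lemma \ref{lem:bal} no longer applies.
\end{rmk}

\end{document}
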